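# A short proof of the Lu–Zhu tilting theorem for Gorenstein monomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhu proved that the graded singularity category of a Gorenstein monomial algebra has a tilting object, and deduced that it is the derived category of a representation-finite hereditary algebra. We give a short proof over any field, which quotes no result about monomial algebras. The key observation is that at most one shift of an indecomposable object maps nontrivially to the candidate tilting object. The method also recovers Honma and Usui's extension to all monomial algebras, including the conclusion that the hereditary algebra has type $\mathbb A$.

## 1. Introduction

Let $K$ be a field and let $A=KQ/I$ be a *monomial algebra*: $Q$ is a finite quiver and $I$ is an admissible ideal generated by paths. Grade $A$ by path length, and let $\ell$ be its top degree. The algebra is *Gorenstein* if it has finite injective dimension over itself on both sides. Its graded singularity category is
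$$D_{sg}=D^b(\operatorname{mod}^{\mathbb Z}A)/K^b(\operatorname{proj}^{\mathbb Z}A).$$
An object $T$ of a triangulated category is *tilting* if $\operatorname{Hom}(T,T[n])=0$ for all $n\ne0$ and the thick subcategory $\operatorname{thick}T$ is the whole category. For a graded module $M$, put $M(i)_n=M_{n+i}$, $M_{>0}=\bigoplus_{n>0}M_n$ and $M_{\le0}=M/M_{>0}$.

The main theorem of Lu and Zhu [LZ, Theorem 4.2.2], proved there for algebraically closed $K$, is the following.

**Theorem A.** *If $A$ is a Gorenstein monomial algebra, then $T=\bigoplus_{i=0}^{\ell}A(i)_{\le0}$ is a tilting object of $D_{sg}$.*

We also prove its consequence [LZ, Proposition 4.3.4], in a sharper form.

**Theorem B.** *In Theorem A, the algebra $B=\operatorname{End}_{D_{sg}}(T)$ is hereditary and representation-finite, and $D_{sg}\simeq D^b(\operatorname{mod}B)$. Moreover, $B$ is Morita equivalent to the path algebra of a disjoint union, possibly empty, of quivers of type $\mathbb A$.*

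### Previous proofs

I know of two proofs that $D_{sg}$ has a tilting object. Both start from the classification of Gorenstein-projective modules by perfect paths, due to Chen, Shen and Zhou [CSZ]. That classification rests on Zimmermann Huisgen's theorem on second syzygies [ZH].

Lu and Zhu prove generation by two inductions on degree shifts, adapted from Yamaura [Ya]; one of them passes through injective coresolutions. For the vanishing of self-extensions they take an Auslander–Buchweitz approximation of $T$, build a $3\times3$ diagram, and treat positive and negative shifts separately. To reach a hereditary algebra they invoke the classification of algebras whose derived category has finitely many indecomposables up to shift. They obtain type $\mathbb A$ for quadratic, Nakayama and $1$-Gorenstein algebras.

Honma and Usui [HU] have the strongest result I know of. For every monomial algebra, they show that the stable category of graded Gorenstein-projective modules is a derived category of type $\mathbb A$. They first develop a structure theory of perfect paths, involving overlaps, two partial orders and a unique factorization theorem. This theory also gives the quiver explicitly and describes the ungraded stable category, which we do not attempt.

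### What is new

The contribution is the proof. It replaces the ingredients above as follows.

* The classification by perfect paths is replaced by one choice of basis (Lemma 1).
* Both vanishing arguments are replaced by a single implication, $(*)$ below. No approximation is constructed.
* Generation follows from one short exact sequence, with no induction.
* The same implication $(*)$ shows that $\operatorname{End}(T)$ is itself hereditary, so no classification of derived categories is needed.
* Type $\mathbb A$ follows from Gabriel's theorem and the fact that a path has at most one prefix of each length.

Section 3 proves Theorem A and Section 4 proves Theorem B. Section 5, which they do not need, removes the Gorenstein hypothesis and treats other gradings.

Several ideas come from earlier work. The object $T$ is Yamaura's [Ya]. Lemma 1 is the graded form of [ZH, Theorem I], and is proved here in full. Controlling morphisms by the degrees of generators is already done in [Ya] and [LZ]. The link between heredity and a choice of one object in each shift orbit is the viewpoint of Chen and Ringel [CR].

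## 2. Conventions and standard facts

All $A$-modules are finite-dimensional graded right modules, and homomorphisms preserve degree. For left modules, as in [LZ], replace $A$ by $A^{\mathrm{op}}$. Paths compose from left to right, and vertices are identified with trivial paths. From now on, *path* means a path not in $I$, so the paths form a basis of $A$. We write $|p|$ for the length of $p$ and $J$ for the ideal generated by the arrows.

A module $X$ is *Gorenstein-projective* if it is the kernel of a differential in an acyclic complex of projectives that stays acyclic under $\operatorname{Hom}(-,P)$ for every projective $P$. In particular, $\operatorname{Ext}^{>0}(X,P)=0$. Let $\mathcal G$ be the stable category of these modules. We use four general facts. For (S2) and (S4) in this form, see also [KMY, §2].

**(S1)** [Ha, Bu] The category $\mathcal G$ is a Hom-finite, Krull–Schmidt, algebraic triangulated category. Its set $\operatorname{ind}\mathcal G$ of isomorphism classes of indecomposables consists of the indecomposable nonprojective Gorenstein-projective modules. For such a module $X$, the kernel $\Omega X$ of its projective cover again lies in $\operatorname{ind}\mathcal G$ and represents $X[-1]$. Thus $\Omega$ is a permutation of $\operatorname{ind}\mathcal G$.

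**(S2)** (Buchweitz [Bu, Theorem 4.4.1]) If $A$ is Gorenstein, the natural functor $\mathcal G\to D_{sg}$ is a triangle equivalence.

**(S3)** If $X$ is Gorenstein-projective and $M$ is any module, then every morphism $X\to M$ in $D_{sg}$ is induced by a homomorphism of modules.

We recall the usual argument for (S3). Write the morphism as $s^{-1}f$, where $f\colon X\to L$ and $C\to M\xrightarrow{s}L\to C[1]$ is a triangle in $D^b$ with $C$ perfect. The iterated connecting morphism $\delta\colon M\to(\Omega^nM)[n]$ is invertible in $D_{sg}$. For large $n$ it vanishes on $C$, so $\delta=gs$ for some $g$. By dimension shifting, $\delta$ maps $\operatorname{Hom}(X,M)$ onto $\operatorname{Ext}^n(X,\Omega^nM)$. Hence $gf=\delta h$ for a homomorphism $h$, and $s^{-1}f=h$ in $D_{sg}$.

**(S4)** (Keller [Ke, §4.3]) If $T$ is a tilting object of $\mathcal G$ and $B=\operatorname{End}_{\mathcal G}(T)$, there is a $K$-linear triangle equivalence $\mathcal G\to K^b(\operatorname{proj}B)$ sending $T$ to $B$. This fact is not needed for Theorem A.

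## 3. Proof of Theorem A

The two lemmas hold for every monomial algebra.

**Lemma 1.** *The kernel $N$ of a homomorphism $f\colon P\to P'$ between projective modules is a direct sum of modules of the form $(pA)(i)$, with $p$ a path. In particular, every $X\in\operatorname{ind}\mathcal G$ is isomorphic to some $(pA)(i)$.*

*Proof.* For a path $r$ starting at the vertex $e$, let $V_r\subseteq(P/PJ)e$ be the image of the graded subspace $\{y\in Pe: yr\in N\}$.

Since paths form a basis of $A$, we have $PJ^n=\bigoplus_{|r|=n}Pr$, and likewise for $P'$. As $f(Pr)\subseteq P'r$, it follows that $N\cap PJ^n=\bigoplus_{|r|=n}(N\cap Pr)$. Right multiplication by $r$ identifies $(P/PJ)e$ with the image of $Pr$ in $PJ^n/PJ^{n+1}$. Therefore
$$\bigoplus_{|r|=n}V_r\;\xrightarrow{\ \sim\ }\;(N\cap PJ^n)/(N\cap PJ^{n+1}),\qquad V_r\ni\bar y\longmapsto \overline{yr}. \tag{1}$$

Let $p^-$ denote the path $p$ without its last arrow, and put $V_{p^-}=0$ if $p$ is trivial. Then $V_{p^-}\subseteq V_p$. For each path $p$, starting at $e$ say, choose a set $Y_p$ of homogeneous elements $y\in Pe$ with $yp\in N$ that lifts a basis of $V_p/V_{p^-}$.

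The sets $Y_p$, for $p$ running over the prefixes of $r$, together give a basis of $V_r$. By (1), the elements $yr$, with $y\in Y_p$ and $p$ a prefix of $r$, form a basis of $N$. This says that $N=\bigoplus_p\bigoplus_{y\in Y_p}ypA$ and that each map $pA\to ypA$, $a\mapsto ya$, is bijective. ∎

Each $X\in\operatorname{ind}\mathcal G$ is therefore generated by one homogeneous element. Let $d(X)$ be its degree, and put
$$\mathcal W=\{X\in\operatorname{ind}\mathcal G:\ d(X)\le0<d(\Omega X)\}.$$

**Lemma 2.** *For each $X\in\operatorname{ind}\mathcal G$ there is exactly one $n\in\mathbb Z$ with $X[n]\in\mathcal W$. The set $\mathcal W$ is finite.*

*Proof.* The projective cover of $X$ is $P=(eA)(-d(X))$ for some vertex $e$, and $0\neq\Omega X\subseteq PJ$. Hence
$$d(X)<d(\Omega X)\le d(X)+\ell. \tag{2}$$
So the sequence of integers $(d(\Omega^nX))_{n\in\mathbb Z}$ is strictly increasing, and passes from nonpositive to positive values exactly once. For $X\in\mathcal W$, (2) gives $-\ell<d(X)\le0$, so $\mathcal W$ is finite by Lemma 1. ∎

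**Proof of Theorem A.** Identify $D_{sg}$ with $\mathcal G$ by (S2). Put $T'=\bigoplus_{i=0}^{\ell}A(i)_{>0}$. This is the kernel of $\bigoplus_{i=0}^\ell A(i)\to T$, so $T'\cong T[-1]$ in $D_{sg}$.

*Step 1.* We claim that, for $X\in\operatorname{ind}\mathcal G$,
$$\operatorname{Hom}_{\mathcal G}(X,T)\ne0\quad\Longrightarrow\quad X\in\mathcal W. \tag{$*$}$$
A nonzero morphism $X\to T$ shifts to a nonzero morphism $\Omega X\to T'$. By (S3), both come from module homomorphisms, which must be nonzero on the generators. Since $T$ lives in degrees $\le0$ and $T'$ in degrees $>0$, we get $d(X)\le0<d(\Omega X)$.

*Step 2: no self-extensions.* Let $X$ be an indecomposable summand of $T$ in $\mathcal G$. Then $X\in\mathcal W$ by $(*)$. For $n\ne0$, Lemma 2 gives $X[-n]\notin\mathcal W$, so $\operatorname{Hom}(X[-n],T)=0$ by $(*)$ again. Thus $\operatorname{Hom}(T,T[n])=0$.

*Step 3: generation.* By Lemma 2 it suffices to show that each $X\in\mathcal W$ lies in $\operatorname{thick}T$. Consider the exact sequence
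$$0\longrightarrow X_{>0}\longrightarrow X\longrightarrow X_{\le0}\longrightarrow0 .$$

The projective cover of $X$ is $P=(eA)(j)$ with $0\le j<\ell$. Its kernel $\Omega X$ lives in positive degrees, so $X_{\le0}\cong P_{\le0}$. This is a summand of $T$.

Next write $X=(pA)(i)$. Here $\deg p\le i$, since $d(X)\le0$. The paths of degree $>i$ form a basis of $A(i)_{>0}$, and those beginning with $p$ span $X_{>0}$. The others are not prefixes of $p$, so none of their extensions begins with $p$. They therefore span a complementary submodule. Hence $X_{>0}$ is a summand of $T'$ (it is zero if $i>\ell$).

Both ends of the sequence lie in $\operatorname{thick}T$, and hence so does $X$. ∎

## 4. Proof of Theorem B

In this section we use only that $A$ is monomial and that $T$ is a tilting object of $\mathcal G$ satisfying $(*)$.

**Heredity and finite type.** Let $F\colon\mathcal G\to K^b(\operatorname{proj}B)$ be the equivalence in (S4). Then $X\mapsto\operatorname{Hom}_B(FX,B)$ is a duality from $\mathcal G$ to $K^b(\operatorname{proj}B^{\mathrm{op}})$, and
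$$H^n\operatorname{Hom}_B(FX,B)\cong\operatorname{Hom}_{\mathcal G}(X[-n],T).$$
For indecomposable $X$, this is nonzero for at most one $n$, by $(*)$ and Lemma 2. So every object of $K^b(\operatorname{proj}B^{\mathrm{op}})$ is isomorphic, in the derived category, to the direct sum of its shifted cohomology modules.

Apply this to a projective presentation $C=(P_1\to P_0)$ of a finite-dimensional left $B$-module $M$, placed in degrees $-1$ and $0$. Then $M$ is a summand of $C$. For every module $N$, the group $\operatorname{Ext}^2(M,N)$ is thus a summand of $\operatorname{Hom}(C,N[2])=0$. So $B$ is hereditary, and
$$\mathcal G\simeq K^b(\operatorname{proj}B)\simeq D^b(\operatorname{mod}B).$$
Nonisomorphic indecomposable $B$-modules lie in different shift orbits, so there are at most $|\mathcal W|$ of them.

**Type $\mathbb A$.** We need one more observation.

**Lemma 3.** *For all $X,Y\in\operatorname{ind}\mathcal G$, we have $\dim_K\operatorname{Hom}_{\mathcal G}(X,Y)\le1$.*

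*Proof.* Write $Y=(pA)(i)$ and let $e$ be the endpoint of $p$. The kernel of $eA\to pA$ is spanned by paths. It is therefore $\bigoplus_q qA$, where $q$ runs over the paths in the kernel that have no proper prefix in the kernel. Since $\Omega Y$ is indecomposable, there is exactly one such $q$. Thus, up to degree shifts, $Y=eA/qA$, and similarly $X=e'A/q'A$.

A homomorphism $X\to Y$ sends $e'$ to a linear combination of paths $u\notin qA$ from $e$ to $e'$, all of length $d(X)-d(Y)$. The nonzero products $uq'$ are distinct paths. So each $u$ that occurs satisfies $uq'\in qA$, and defines a homomorphism by itself.

If $uq'=0$, this homomorphism factors through the projective cover of $Y$. Otherwise, $u$ and $q$ are both prefixes of the path $uq'$. As $u\notin qA$, the path $u$ is then a prefix of $q$, and is determined by its length. So at most one $u$ contributes in $\mathcal G$. ∎

By Lemma 3, every indecomposable projective $B$-module has endomorphism ring $K$. A hereditary algebra with this property is Morita equivalent to a path algebra $K\Delta$ [ARS, Chapter III].

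Gabriel's theorem [ARS, Chapter VIII] says that, since $K\Delta$ is representation-finite, each component of $\Delta$ has type $\mathbb A$, $\mathbb D$ or $\mathbb E$. It also says that the dimension vectors of the indecomposable modules $M$ are the positive roots. The entries of such a vector are the numbers $\dim\operatorname{Hom}(P,M)$ with $P$ indecomposable projective, so they are at most $1$ by Lemma 3. A diagram of type $\mathbb D$ or $\mathbb E$ contains $\mathbb D_4$, and so has a positive root with an entry $2$. Hence all components have type $\mathbb A$. This proves Theorem B. ∎

## 5. Two complements

### Arbitrary monomial algebras

Without the Gorenstein hypothesis, the modules $A(i)_{\le0}$ need not define objects of $\mathcal G$. We can instead obtain a tilting object by discarding redundant members of $\mathcal W$. This recovers the existence statement of [HU].

**Theorem C.** *For every monomial algebra $A$, the category $\mathcal G$ has a tilting object satisfying $(*)$. Consequently $\mathcal G\simeq D^b(\operatorname{mod}K\Delta)$, where $\Delta$ is a disjoint union of quivers of type $\mathbb A$.*

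*Proof.* For $X,Y\in\operatorname{ind}\mathcal G$, write $X\prec Y$ if there is a nonempty chain of nonzero noninvertible morphisms between indecomposables leading from $X$ to $Y$.

Consider one such morphism $X\to Y$. Then $d(X)\ge d(Y)$. If equality holds, a representing homomorphism is surjective but not bijective, so $\dim X>\dim Y$. Hence $\prec$ is a strict partial order. Since $\Omega$ is an autoequivalence,
$$X\preceq Y\quad\Longrightarrow\quad d(X)\ge d(Y)\ \text{ and }\ d(\Omega X)\ge d(\Omega Y). \tag{3}$$

Let $T$ be the direct sum of those $Y\in\mathcal W$ for which
$$Y\notin\operatorname{thick}\{Z\in\mathcal W: Y\prec Z\}.$$
Descending induction in the finite poset $\mathcal W$ gives $\mathcal W\subseteq\operatorname{thick}T$. So $T$ generates $\mathcal G$.

Suppose that $(*)$ fails. Then there is a nonzero morphism $f\colon X\to Y$, where $X\in\operatorname{ind}\mathcal G\setminus\mathcal W$ and $Y$ is one of the chosen summands. By (3) we have $d(\Omega X)>0$, and therefore $d(X)>0$. Complete $f$ to a triangle
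$$X\xrightarrow{f}Y\xrightarrow{g}E\xrightarrow{h}X[1].$$
Here $E\ne0$, because $f$ is not invertible.

Every indecomposable summand $Z$ of $E$ satisfies $Y\prec Z\prec X[1]$, by a standard argument (compare [CR, §2]). The components $g_Z\colon Y\to Z$ and $h_Z\colon Z\to X[1]$ are not invertible, since $g_Zf=0$ and $f[1]h_Z=0$. If $h_Z=0$, the inclusion of $Z$ factors through $g$, so $g_Z$ is a split epimorphism and hence invertible. Thus $h_Z\neq0$, and dually $g_Z\ne0$.

Now let $Z$ be either $X[1]$ or an indecomposable summand of $E$. Then $Y\prec Z\preceq X[1]$, and (3) gives
$$d(Z)\le d(Y)\le0<d(X)\le d(\Omega Z).$$
So all these objects $Z$ lie in $\mathcal W$. The triangle puts $Y$ in the thick subcategory they generate, contrary to the choice of $Y$.

This proves $(*)$. Step 2 of Section 3 now shows that $T$ is tilting, and Section 4 gives the equivalence. ∎

### Other gradings

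Lu and Zhu remark, at the end of their Section 4, that other gradings can be treated. Give the arrows arbitrary nonnegative integer degrees, and assume that $A_0$ has finite global dimension. Then *Theorem A and the first sentence of Theorem B remain true*, with $\ell$ the new top degree.

The proofs change in only one place: the first inequality in (2) need not be strict. For Lemma 2 it suffices to show that the nondecreasing sequence $d(\Omega^nX)$ is unbounded in both directions.

By Lemma 1, $\operatorname{ind}\mathcal G$ is finite up to degree shift. Since $\Omega$ permutes it, $\Omega^mX\cong X(-c)$ for some $m>0$ and $c\ge0$. If $c=0$, every term of the infinite minimal projective resolution of $X$ is generated in degree $d(X)$. Its part of degree $d(X)$ is then an infinite minimal projective resolution over $A_0$, a contradiction. So $c>0$, and $d(\Omega^{km}X)=d(X)+kc$ for all $k\in\mathbb Z$, as required.
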